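# On Fibers of Periodic Points of Entire Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schleicher showed that repelling periodic points of polynomials $z^d+c$ with connected Julia set and no indifferent cycles have trivial fibers. Kiwi extended this to all polynomials with connected Julia set and no irrationally indifferent cycles. We extend the theorem to infinite degree.

Let $f$ be a transcendental entire function of finite order with finitely many singular values, or a composition of such functions. If the singular orbits are bounded and no cycle is irrationally indifferent, then the fiber of every repelling or parabolic periodic point consists of that point and the rays landing there. Recurrent singular orbits, infinite renormalization, asymptotic values, and attracting or parabolic basins are all allowed.

A more general statement covers unbounded singular orbits and maps with irrationally indifferent cycles. We obtain consequences for impressions of rays and for periodic points on boundaries of Fatou components. An appendix supplies the facts about basins that we need.

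## 1. Introduction

The *fiber* of a point consists of everything that cannot be separated from it by rational dynamic rays, possibly joined through the Fatou set. Schleicher introduced this notion in [S]. He proved that a repelling periodic point of a polynomial has trivial fiber if its orbit can be separated from the critical values and from the closures of the bounded periodic Fatou components [S, Theorem 3.5]. For $z^d+c$ with connected Julia set and no indifferent cycles, he deduced that every rational ray has a one-point impression [S, Corollary 3.9].

Kiwi [K] removed the restriction to one critical point and allowed parabolic cycles. A proof by plane fixed point theory is in [BFMOT, Section 7.5]. For finitely renormalizable polynomials much more is known; see Gao and Peng [GP]. These arguments use finite degree and compactness of the Julia set.

For transcendental functions, fibers were introduced in exponential parameter space by Rempe and Schleicher [RS]. Benini [Be1, Be2] proved triviality and rigidity results for postsingularly finite and non-recurrent exponential maps. Puzzles for certain finitely renormalizable entire functions appear in [N]. We know of no earlier transcendental analogue of Kiwi's theorem.

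This paper provides one. Dynamic rays now lie inside the Julia set, so the fiber of a point always contains the rays landing at it. We call the fiber trivial if it contains nothing else.

Our main result, Theorem 3.5, identifies the only possible obstruction to triviality at the landing point of a periodic ray. The obstruction is a non-attracting periodic point at which no periodic ray lands. For bounded singular orbits these are exactly the Cremer and Siegel points, which gives the statement in the abstract (Corollary 3.6). No separation from singular values or from basins is assumed. The class of functions includes $e^z+\kappa$, $a\cos z+b$, and all transcendental $P(z)e^{Q(z)}$ with polynomials $P,Q$.

The proof builds on familiar ideas:

- The Separation Theorem of Benini and Fagella [BF], which extends that of Goldberg and Milnor [GM], supplies a second fixed point or a basin next to the given point.
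- There we construct one separation line. In a basin we use periodic internal rays, as in [RY].
- We pull this line back towards the given point, as one does at the $\beta$-fixed point of a Yoccoz puzzle.

In our setting the puzzle pieces are unbounded and may map with infinite degree, and pulled-back rays may land at $\infty$. We therefore work with the strips between consecutive lines. Their interiors are disjoint, so almost all of them are free of singular values.

Section 2 defines fibers and gives their basic properties. Section 3 proves the main theorem and its corollaries. Appendix A treats accesses to basins.

## 2. Rays and Fibers

Throughout, $f$ is a finite composition of transcendental entire functions, each of finite order and with finitely many singular values. We assume:

- **(H1)** No singular value of $f$ escapes to $\infty$.
- **(H2)** Every periodic dynamic ray lands in $\mathbb C$.

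These assumptions pass to iterates. They hold when the singular orbits are bounded [BR], and for every exponential map with non-escaping singular value [R].

Write $D_r=\{|z|<r\}$. Fix such a disk $D$ containing $f(0)$ and the singular values. Fix a simple curve $\delta$ from $\partial D$ to $\infty$ which runs outside $D$ and on which $f$ takes values in $D$. The components of $f^{-1}(\mathbb C\setminus(\overline D\cup\delta))$ are the *fundamental domains*. Each fundamental domain $F$ is the image of an inverse branch $g_F$ defined on $\mathbb C\setminus(\overline D\cup\delta)$. If a curve and its first two images tend to $\infty$, then the curve has a tail in a single fundamental domain.

We use the following standard facts; see [RRRS], and also [BF, BR].

- **(R1)** Dynamic rays are pairwise disjoint injective curves of escaping points. They lie in the Julia set $J(f)$, and each has a tail tending to $\infty$. Images and lifts of rays are rays. A ray is determined by its *address*, the sequence of fundamental domains containing the tails of its iterates.
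- **(R2)** Each fundamental domain $F$ contains the tail of exactly one fixed ray $R_F$. For all large $r$, we have $|f(z)|\ge 2|z|$ on $F\setminus D_r$, and every point whose orbit stays in $\overline F\setminus D_r$ lies on $R_F$.

A ray is *rational* if it is periodic or preperiodic. Periodic rays land at repelling or parabolic points, by the Snail Lemma [M]. A preperiodic ray lands at a preperiodic point or, because of asymptotic values, at $\infty$.

A fixed point is *interior* if no fixed ray lands at it.

**Separation Theorem** [BF]. *Only finitely many fixed rays land together with another fixed ray. These rays and their landing points cut the plane into finitely many* basic regions. *Each basic region contains exactly one of the following: an interior fixed point, or an invariant parabolic Fatou component.*

**Definition 2.1 (Separation Line).** A *separation line* is a simple curve tending to $\infty$ in both directions, of one of these kinds:

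- (a) two rational rays with their common finite landing point;
- (b) one rational ray which lands at $\infty$;
- (c) two rational rays with distinct finite landing points, joined by a closed arc which avoids the forward orbits of the singular values and whose interior lies in the Fatou set.

The two complementary components of a separation line are called *half-planes*. Two points *can be separated* if they lie in opposite half-planes of some separation line.

**Definition 2.2 (Fibers, Stars and Impressions).** The *fiber* of $z$ is the set of points of $\mathbb C$ which cannot be separated from $z$. The *star* of $z$ consists of $z$ and all rays landing at $z$. The fiber is *trivial* if it equals the star.

For a ray $R$, take the closure in $\mathbb C$ of the union of all rays whose addresses share their first $n$ entries with that of $R$. The intersection of these closures over all $n$ is the *impression* of $R$.

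**Remark.** A ray which meets a separation line is part of it. Hence a line avoiding $z$ avoids its star, and the fiber always contains the star. Unlike [S], we do not pass to a connected component, which only makes triviality stronger.

**Lemma 2.3 (Pulling Back Separation Lines).** *Let $W$ be a domain bounded by finitely many disjoint separation lines, and let $V$ be a component of $f^{-1}(W)$. Then the components of $\partial V$ are separation lines, each mapped injectively into $\partial W$. Every component of $\mathbb C\setminus\overline V$ is a half-plane bounded by one of them.*

**Proof.** The components of $\mathbb C\setminus\overline W$ are unbounded, so the components of its preimage are unbounded too. Therefore $V$ cannot occupy two sectors at a critical point on its boundary: a loop through both sectors would enclose such a component. So $\partial V$ is a closed one-dimensional submanifold of $\mathbb C$, on which $f$ is locally injective.

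Each component of $\partial V$ thus maps homeomorphically onto an open subarc of a line in $\partial W$, and tends to $\infty$ in both directions. A finite endpoint of this subarc is an asymptotic value. By (H1) and Definition 2.1, it can only be the landing point on a line of type (a). The component is therefore a lift of a whole separation line, or a line of type (b). The last assertion follows because $V$ lies on one side of each of its boundary lines. ∎

We call a point $z$ *enclosed* if the following holds. For every finite set $E$ disjoint from the star of $z$, there is a domain $W\ni z$, bounded by finitely many disjoint separation lines, with $\overline W\cap E=\emptyset$. An enclosed point has trivial fiber.

**Lemma 2.4 (Preimages of Enclosed Points).** *If $f(z')=z$ and $z$ is enclosed, then $z'$ is enclosed.*

**Proof.** Let $E'$ be finite and disjoint from the star of $z'$. Let $E$ consist of $f(E')$ and the singular values, omitting points of the star of $z$. Choose $W$ for $E$, and let $V$ be the component of $f^{-1}(W)$ containing $z'$.

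The domain $W$ is simply connected and contains no singular value except possibly $z$. So $f\colon V\to W$ has finite degree, and $z'$ is the only preimage of $z$ in $V$. In particular $V$ has finitely many boundary lines. The only points of $\overline V$ which map into the star of $z$ are those of the star of $z'$. Thus $\overline V\cap E'=\emptyset$. ∎

**Lemma 2.5 (Impressions Do Not Cross Lines).** *If a ray $R$ lies in a half-plane $W$, then its impression lies in $\overline W$.*

**Proof.** Let $F_0F_1\dots$ be the address of $R$. Remove from $F_n$ a large closed disk containing the singular values of $f^n$, and take the unbounded component. Let $\tau_n$ be its lift under $f^n$ which contains the tail of $R$. Every ray whose address begins with $F_0\dots F_n$ has its tail in $\tau_n$. Any two such tails can be joined within $\tau_n$ outside any given disk.

Consider an end of $\partial W$. Either it is the tail of a ray with a different address, or it is the landing end of a line of type (b), on which some iterate of $f$ is bounded. In both cases it meets $\tau_n$ in a bounded set once $n$ is large. All the above tails then lie in $W$, and so do the entire rays. ∎

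## 3. Fibers of Periodic Points

The first lemma shows that curves which are pulled back side by side converge to a fixed ray. The curves need not be rays themselves.

**Lemma 3.1 (Shrinking of Half-Strips).** *Let $S$ be a domain omitting at least two points of $\mathbb C$, and let $g\colon S\to S$ be holomorphic with $f\circ g=\mathrm{id}$. Let $\gamma\subset S$ be a simple curve from a point to $\infty$. Let $\Sigma\subset S$ be a closed half-strip bounded by $\gamma$, by $g(\gamma)$, and by an arc joining their initial points. Suppose that the sets $g^n(\Sigma)$ have disjoint interiors.*

*Then there is a fixed ray $R$, landing at a point $x$, such that $g^n\to x$ locally uniformly in $S$. Every finite limit point of the curves $g^n(\gamma)$ lies in $R\cup\{x\}$.*

**Proof.** Put $\gamma_n=g^n(\gamma)$ and $\Sigma_n=g^n(\Sigma)$. Since $f$ is entire, each $\gamma_n$ tends to $\infty$. For $n\ge2$ its tail lies in a fundamental domain $F_n$.

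For these $n$, a tail of $\delta$ avoids $\partial\Sigma_n$. It lies inside $\Sigma_n$ for at most one $n$. For all other $n$, we can join $\gamma_n$ to $\gamma_{n+1}$ arbitrarily far out within $\Sigma_n\setminus(\overline D\cup\delta)$. Applying $g$ gives $F_{n+1}=F_{n+2}$. After renumbering, all $F_n$ are equal to one domain $F$. Let $R=R_F$, and let $x$ be its landing point.

Choose $r$ as in (R2), so large that $D_r$ contains $\overline D$ and all of $\overline R$ except part of a tail lying in $F\setminus\overline D$. Put
$$M=\max_{|z|\le r}|f(z)|,\qquad I=\{z\in R: r\le|z|\le M\}.$$
The map $f$ is a homeomorphism of $\overline R$ and has no critical point there. So it has an inverse branch preserving $\overline R$ on a neighborhood $O$ of the compact set $\overline R\cap\overline{D_M}$. If $O$ is small, this branch agrees with $g_F$ near $\overline O\setminus D_r$. Together they define a continuous inverse branch $\hat g$ on $O\cup(F\setminus D_r)$.

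The sets $\hat g^j(I)$ stay in $R\cap\overline{D_M}$. They eventually enter an arbitrarily small linearizing disk or repelling petal at $x$. Hence for each $\varepsilon>0$ there is a neighborhood $N$ of $I$ whose $\hat g$-orbits remain in $O$, stay within $\varepsilon$ of $R$, and converge to $x$.

By (R2) and compactness, there is a $k$ with the following property: if $|w|\le M$ and $w,f(w),\dots,f^k(w)\in F\setminus D_r$, then $w\in N$.

Now take $z$ far out on $\gamma$. Each application of $g_F$ at least halves its modulus, as long as the result is outside $D_r$. The last point $w$ before this orbit enters $D_r$ satisfies $|w|\le M$. If $|z|$ is large enough, reaching $w$ takes at least $k$ steps, so $w\in N$.

Thus all iterates of $\hat g$ are defined on a tail $A$ of $\gamma$ and converge there to $x$. The maps $\hat g^n$ and $g^n$ are lifts of $A$ under $f^n$ which agree far out. Since $g^n(A)$ contains no critical point of $f^n$, they coincide.

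The family $(g^n)$ is normal. Its limit functions are constant, because the $\Sigma_n$ have disjoint interiors. Therefore $g^n\to x$ throughout $S$.

Finally, let $y\in\mathbb C$ be a limit of points $g^{n_i}(z_i)$ with $z_i\in\gamma$ and $n_i\to\infty$. After passing to a subsequence, one of three cases occurs.

- All $z_i$ lie in $\gamma\setminus A$. Then $y=x$.
- All $z_i$ lie in $A$, and their orbits have reached $N$ by time $n_i$. Then $y$ is within $\varepsilon$ of $\overline R$.
- All $z_i$ lie in $A$, and their orbits have not yet reached $N$. Then the forward orbit of $y$ stays in $\overline F\setminus D_r$, so $y\in R$.

As $\varepsilon$ was arbitrary, $y\in R\cup\{x\}$. ∎

If fixed rays land at $x$, the complementary components of the union of $x$ and these rays are the *sectors* at $x$. There are finitely many sectors.

**Lemma 3.2 (Limits of Nested Lines).** *Let $W_n$ be half-planes with $\overline{W}_{n+1}\subset W_n$, and put $H=\bigcap W_n$. Suppose that all finite limit points of the lines $\partial W_n$ lie in $\Lambda=R\cup R'\cup\{x\}$, where $R$ and $R'$ are fixed rays, possibly equal, which land at $x$. Let $\Omega$ be a basic region not contained in $H$.*

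*Then no fixed point other than $x$ lies in $H\cap\overline\Omega$. If $x\in H$, then $\mathbb C\setminus H$ is the sector at $x$ which meets $\Omega$.*

**Proof.** The set $H$ is closed and $\partial H\subset\Lambda$. The set $\Omega\setminus\Lambda$ is dense in $\Omega$ and lies in one component $Q$ of $\mathbb C\setminus\Lambda$. This component contains points outside $H$, so it is disjoint from $H$. Hence $H\cap\overline\Omega\subset\Lambda$, and the only fixed point in $\Lambda$ is $x$.

If $x\in H$, then the star of $x$ lies in every $W_n$. The set $\mathbb C\setminus H$ is an increasing union of half-planes, so it lies in one sector. It contains $Q$, so it equals that sector. ∎

In the situation of the last assertion, we say that the sector is *exhausted* by the lines $\partial W_n$.

Call a half-plane $W$ *outgoing* if $\partial W$ is disjoint from the closure of $W\cap f^{-1}(W)$. This holds in particular when $f(\partial W)\cap\overline W=\emptyset$. One outgoing half-plane is enough to exhaust a sector.

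**Proposition 3.3 (Outgoing Half-Planes).** *Let $W$ be an outgoing half-plane whose boundary meets a basic region $\Omega$. Let $\beta\in W\cap\overline\Omega$ be a fixed point. Then a fixed ray lands at $\beta$, and the sector at $\beta$ which meets $\Omega$ is exhausted.*

**Proof.** We construct outgoing half-planes $W_n\ni\beta$ with boundaries $\ell_n$, starting from $W_0=W$. Let $V_n$ be the component of $f^{-1}(W_n)$ containing $\beta$. Since $W_n$ is outgoing, $\overline V_n\subset W_n$.

By Lemma 2.3, the component of $\mathbb C\setminus\overline V_n$ containing $\ell_n$ is a half-plane. Let $\ell_{n+1}$ be its boundary, and let $W_{n+1}$ be the opposite half-plane. Then
$$V_n\subset W_{n+1},\qquad \overline W_{n+1}\subset W_n,\qquad f(\ell_{n+1})\subset\ell_n .$$
So $W_{n+1}$ is outgoing as well.

The closed strips $S_n=\overline W_n\setminus W_{n+1}$ contain no singular values for $n\ge n_0$, say. For these $n$, let $g_n$ be the inverse branch near $S_n$ which sends $\ell_{n+1}$ onto $\ell_{n+2}$. We claim that $g_n(S_n)=S_{n+1}$.

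The strip $g_n(S_n)$ is attached to $\ell_{n+2}$ on the side away from $V_{n+1}$. Its interior, together with $\ell_{n+2}$ and $V_{n+1}$, is connected and maps into $W_n$. So this set lies in $V_n$, and the other boundary line $\ell'=g_n(\ell_n)$ lies in $\partial V_n$. The line $\ell_n$ avoids both $\overline V_n$ and $\overline W_{n+2}$, so it lies in the half-plane beyond $\ell'$. By the definition of $\ell_{n+1}$, we get $\ell'=\ell_{n+1}$. This proves the claim.

The branches $g_n$ therefore combine to an inverse branch $g\colon S\to S$, where $S$ is the interior of $\bigcup_{n\ge n_0}S_n$. Choose $y\in\ell_{n_0+1}$, and cut $S_{n_0+1}$ along an arc from $y$ to $g(y)$. Since $g$ preserves orientation, both resulting half-strips satisfy the hypotheses of Lemma 3.1.

We obtain fixed rays $R$ and $R'$, and both land at $x=\lim g^n(y)$. The lines $\ell_n$ accumulate only on $R\cup R'\cup\{x\}$. Lemma 3.2 now gives $\beta=x$ and finishes the proof. ∎

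Next we find suitable lines in a basic region which contains a basin. We use the *arms* constructed in Lemma A.1. Each arm is a curve which leaves the basin through a periodic or preperiodic boundary point and continues along a rational ray.

**Proposition 3.4 (Basic Regions with Basins).** *Let the basic region $\Omega$ contain an invariant attracting or parabolic Fatou component $B$. Let $\beta\in\overline\Omega$ be the landing point of a fixed ray. Then the sector at $\beta$ which meets $\Omega$ is exhausted.*

**Proof.** We use the Riemann map $\varphi\colon\mathbb D\to B$, the map $h=\varphi^{-1}\circ f\circ\varphi$, and the arms $\Gamma_\xi$ from the appendix.

*The parabolic point.* Suppose first that $B$ is the basin of a parabolic point $p$. Let $\zeta\in\partial\mathbb D$ and the local inverse $u$ of $h$ be as in Lemma A.2. Choose an arm $\Gamma_\xi$ with $\xi$ close to $\zeta$ on one side.

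In a repelling Fatou coordinate there, the circle is the real axis and $u$ is a translation. Take the initial arc of $\Gamma_\xi$ short, and join its tip to the tip of its translate by a horizontal segment. The arms $\Gamma_\xi$, $\Gamma_{u(\xi)}$ and the image of this segment bound a closed half-strip $\Sigma_0$, namely the one containing the image of the small box under the segment.

Translating gives half-strips $\Sigma_n$ with disjoint interiors. For large $n$ they contain no singular values. Then $\varphi\circ u\circ\varphi^{-1}$ extends to an inverse branch on $\Sigma_n$. It maps the boundary arms to the next ones, so it maps $\Sigma_n$ onto $\Sigma_{n+1}$.

Apply Lemma 3.1 in the interior of the union of these half-strips, using slightly shorter initial arcs. The arms accumulate only on the closure of a fixed ray $R$. The image of the horizontal line through their tips converges to the landing point of $R$. Doing the same on the other side of $\zeta$ gives a fixed ray $R'$.

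The map $\varphi$ tends to $p$ along a forward invariant curve ending at $\zeta$. By Lindelöf's theorem, both rays land at $p$, and $\varphi\to p$ uniformly between the two horizontal lines. Join the tips of the $n$-th arms on either side by disjoint arcs which run between these lines and shrink to $\zeta$. Choose them so that their images avoid the countably many points of the singular orbits.

We obtain separation lines bounding nested half-planes $W_n\ni p$, and these lines accumulate only on $R\cup R'\cup\{p\}$. Lemma 3.2 settles the case $\beta=p$. If $\beta\ne p$, the same lemma shows that $\beta\notin\overline W_m$ for all large $m$.

*All other points.* In the attracting case, let $\Xi\subset\partial\mathbb D$ be the cycle from Lemma A.1. In the parabolic case, let $\Xi$ consist of the forward orbits of the two points whose arms bound $W_m$. Take $m$ so large that these two points are the neighbors of $\zeta$ in $\Xi$. In both cases $\Xi$ is finite, forward invariant, and contains no fixed point of $h$.

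Let $T\subset\mathbb D$ be a disk centered at $0$ in the attracting case, and a horodisk at $\zeta$ in the parabolic case. By the Schwarz and Wolff lemmas, $h(\overline T\cap\mathbb D)\subset T$. Choose $T$ so large that $\partial T$ crosses the initial arc at each point of $\Xi$ exactly once. Choose it also so that $\varphi(\partial T\cap\mathbb D)$ avoids the singular orbits.

Consider two consecutive points of $\Xi$, other than the pair enclosing $\zeta$. Their arms and the image of the arc of $\partial T$ between them form a separation line. This line bounds a half-plane disjoint from $\varphi(T)$. These half-planes cover the complement of $B$, of the arms, and of $W_m$ in the parabolic case. No arm contains a fixed point, so $\beta$ lies in one of these half-planes. Call it $W$.

We check that $W$ is outgoing. A neighborhood of the part of $\partial W$ on $\varphi(\partial T\cap\mathbb D)$ maps into $\varphi(T)$. Suppose that $W$ lies to the left of its boundary arm $\Gamma_\xi$. Along this arm $f$ is locally injective. It sends the left side into $\varphi(T)$ or to the left side of $\Gamma_{h(\xi)}$. The latter does not belong to $W$, because $h(\xi)\neq\xi$. The other boundary arm is treated in the same way. Proposition 3.3 completes the proof. ∎

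Call a periodic point *invisible* if it is neither attracting nor the landing point of a periodic ray. Cremer and Siegel points are invisible. By the Separation Theorem, each iterate of $f$ has only finitely many invisible fixed points.

**Theorem 3.5 (Periodic Points Have Trivial Fibers).** *Let $f$ satisfy the assumptions of Section 2, and let $\beta$ be the landing point of a periodic ray of period $k$. Suppose that every invisible fixed point of $f^k$ can be separated from $\beta$ by a line of type (a) or (b). Then $\beta$ and all its iterated preimages have trivial fibers.*

**Remark.** A trivial fiber at $\beta$ contains no invisible point. So the hypothesis is necessary, except that we ask for lines which avoid the Fatou set.

**Proof.** Replace $f$ by $f^k$. Every sector at $\beta$ meets a basic region $\Omega$ with $\beta\in\overline\Omega$. We show that this sector is exhausted. By the Separation Theorem and Proposition 3.4, we may assume that $\Omega$ contains a non-attracting interior fixed point $\alpha$.

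*Suppose that a periodic ray lands at $\alpha$.* Its period $q$ is at least $2$. The rays of its cycle, together with $\alpha$, divide the plane into $q$ half-planes. Let $W$ be the one containing $\beta$.

The map $f$ is locally injective at $\alpha$ and along these rays. It preserves orientation and fixes none of the rays. So it sends the points of $W$ near $\partial W$ into a different one of the $q$ half-planes. Thus $W$ is outgoing, and Proposition 3.3 applies.

*Suppose that $\alpha$ is invisible.* Let $\ell$ be a line of type (a) or (b) separating $\alpha$ from $\beta$. It meets $\Omega$. We claim that $f(\ell)\cap\ell=\emptyset$.

For type (b) this follows from (H2). For type (a), an intersection would force the landing point $y\in\ell$ to be fixed. There are two possibilities.

- A fixed ray lands at $y$. Then every rational ray landing at $y$ is fixed, because $f$ preserves their cyclic order. So $\ell$ is a pair of fixed rays and cannot meet $\Omega$.
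- No fixed ray lands at $y$. Then $\ell\subset\Omega$, and $y$ is a second interior fixed point in $\Omega$.

Both are impossible, which proves the claim.

Hence $f(\ell)$ lies in one half-plane of $\ell$, and the other half-plane is outgoing. By Proposition 3.3, the outgoing one cannot contain $\alpha$, since no fixed ray lands at $\alpha$. So it contains $\beta$, and Proposition 3.3 applies again.

All sectors at $\beta$ are therefore exhausted. In particular, only fixed rays land at $\beta$. Given a finite set $E$ disjoint from the star of $\beta$, choose in each sector a line which cuts off the points of $E$ in that sector. These lines are disjoint, so $\beta$ is enclosed. By Lemma 2.4, its iterated preimages are enclosed too. ∎

**Corollary 3.6 (Bounded Singular Orbits).** *Let $f$ be a finite composition of transcendental entire functions of finite order with finitely many singular values. Suppose that all singular orbits of $f$ are bounded and that $f$ has no irrationally indifferent cycle. Then every repelling or parabolic periodic point, and every iterated preimage of such a point, has trivial fiber.*

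**Proof.** For bounded singular orbits, Benini and Rempe [BR] proved that all periodic rays land, and that every repelling or parabolic periodic point is the landing point of a periodic ray. So (H1) and (H2) hold, and no periodic point is invisible. ∎

**Remark.** An exponential map with non-escaping singular value has at most one invisible cycle [R], even if the singular orbit is unbounded. For these maps, Theorem 3.5 only requires separation from that one cycle.

**Corollary 3.7 (Impressions of Rational Rays).** *Let $z$ be one of the points in Theorem 3.5 or Corollary 3.6. The impression of every ray landing at $z$ is contained in the star of $z$. In particular, $z$ is its only non-escaping point. No other ray has $z$ in its impression, and so no other ray accumulates at $z$.*

**Proof.** Each point outside the star is separated from the whole star by some line. Lemma 2.5 gives the first assertion. If $R$ is any other ray, separate one of its points from $z$. Then all of $R$ lies in the half-plane opposite to $z$, and Lemma 2.5 applies again. ∎

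**Corollary 3.8 (Periodic Boundary Points Are Accessible).** *Let $\beta$ be as in Theorem 3.5, and let $U$ be a Fatou component with $\beta\in\partial U$. Then $U$ is periodic, and $\beta$ is accessible from within $U$.*

**Proof.** Again replace $f$ by $f^k$. The component $U$ lies in one sector at $\beta$. It meets all but finitely many of the lines $\ell_n$ exhausting that sector, and so it contains their arcs in the Fatou set. If these are the lines constructed at a parabolic point in Proposition 3.4, then $U=B$ and we are done.

Otherwise the lines come from Proposition 3.3. Then $f(\ell_{n+1})=\ell_n$ for large $n$, so $f(U)\subset U$. Choose a path in $U\cap S_n$ from $\ell_n$ to $\ell_{n+1}$, starting at a point $y$. Extend it along $\ell_{n+1}\cap U$ to $g(y)$. Its images under the iterates of $g$ form a curve in $U$ which converges to $\beta$. ∎

**Remark.** The natural general statement would cover every entire function with bounded singular orbits. We fall short of this in two respects. Finite order enters through the existence of rays and the Separation Theorem. Finiteness of the singular set is what makes almost all strips free of singular values. We also leave open whether Corollary 3.7 holds at periodic points which cannot be separated from a Cremer or Siegel point.

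## Appendix A. Accesses to Attracting and Parabolic Basins

The arguments in this appendix are of a classical kind. We include them because the basin may be unbounded and the degree may be infinite.

Let $B$ be an invariant attracting or parabolic Fatou component. It is simply connected. Let $\varphi\colon\mathbb D\to B$ be a Riemann map, which sends $0$ to the fixed point in the attracting case. The map $h=\varphi^{-1}\circ f\circ\varphi$ is not an automorphism, and it is a covering over the complement of a finite subset of $\mathbb D$.

Every local branch of $h^{-1}$ tends to $\partial\mathbb D$ when its argument does. So it extends univalently across the circle by reflection. Periodic points and preimages on $\partial\mathbb D$ will always refer to these extensions. By Julia's lemma, a fixed point of an iterate of $h$ on $\partial\mathbb D$ is repelling unless it is the Denjoy–Wolff point.

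**Lemma A.1 (Arms).** *The map $h$ has a repelling cycle on $\partial\mathbb D$, of period at least $2$, with the following property. Each point $\xi$ of the cycle or of its backward orbit has an* arm $\Gamma_\xi$, *made up of:*

- *the image under $\varphi$ of a short analytic arc in $\mathbb D$ which ends perpendicularly at $\xi$;*
- *the landing point $x_\xi\in\mathbb C$ of this image;*
- *a rational ray landing at $x_\xi$.*

*The points $x_\xi$ are distinct and not fixed, and the arms avoid the singular orbits. Up to the length of the initial arc, $f$ maps $\Gamma_\xi$ onto $\Gamma_{h(\xi)}$.*

**Proof.** Continue one branch of $h^{-1}$ around the circle. Either $h$ is a finite Blaschke product of degree at least $2$, or $h$ maps some open arc of $\partial\mathbb D$ onto the circle as a universal covering. In both cases the intermediate value theorem gives cycles on $\partial\mathbb D$ of arbitrarily large periods $q\ge2$. These cycles are repelling. Linearization provides invariant perpendicular arcs at their points.

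The image under $\varphi$ of such an arc consists of successive preimages under $f^q$ of one compact arc. These have bounded hyperbolic length and leave every compact subset of $B$. Their spherical diameters therefore tend to $0$. So the curve converges either to a fixed point of $f^q$ or to $\infty$.

In the second case the curve would end in a fundamental domain of $f^q$ and contain a backward orbit tending to $\infty$. This contradicts (R2). So the curve lands at a point $x_\xi\in\partial B$. Some ray fixed by $f^q$ lands at $x_\xi$, since otherwise $x_\xi$ would be an interior fixed point of $f^q$ in the basic region of $B$.

Suppose that two of these curves had the same landing point. Together with an arc in $B$ they would form a Jordan curve on which the iterates of $f$ are uniformly bounded. By the maximum principle, its inside would lie in $B$. Then $\varphi$ would have a constant boundary value on an arc of $\partial\mathbb D$, which is impossible.

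Thus the points $x_\xi$ form a cycle of exact period $q$. Each singular orbit meets at most one cycle, so we can choose our cycle to avoid all singular orbits. Fix one cycle of rays landing on it, and define all further arms by lifting. The lifts land at finite points because no singular value is encountered. The maximum principle again shows that all landing points are distinct.

Finally, the singular orbits in $B$ correspond to points of $\mathbb D$ which accumulate only at the Denjoy–Wolff point. Short initial arcs therefore avoid them. ∎

**Lemma A.2 (The Parabolic Boundary Point).** *In the parabolic case, $h$ extends analytically to its Denjoy–Wolff point $\zeta\in\partial\mathbb D$. This point is a parabolic fixed point which repels along the circle on both sides. If $u$ denotes the local inverse of $h$ at $\zeta$, then each side of $\zeta$ contains iterated preimages of the cycle of Lemma A.1 whose $u$-orbits converge to $\zeta$.*

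**Proof.** There is a forward invariant curve in $\mathbb D$ ending at $\zeta$. The branch $u$ of $h^{-1}$ near $\zeta$ which preserves this curve extends across the circle and fixes $\zeta$. So $h$ is analytic at $\zeta$, with $0<h'(\zeta)\le1$.

Suppose that an arc of the circle on one side of $\zeta$ were attracted to $\zeta$. A Koenigs or Fatou coordinate then shows that, for $z\in\mathbb D$ near this arc, the hyperbolic distance from $h^n(z)$ to $h^{n+1}(z)$ is bounded below. In a parabolic basin this distance tends to $0$. Hence both sides are repelled, and $h'(\zeta)=1$.

Now continue $u$ from one side of $\zeta$ along $\partial\mathbb D\setminus\{\zeta\}$. It is monotone and initially moves points towards $\zeta$. It has no further fixed point, because the first one would be non-repelling for $h$. So the $u$-orbit of any point of the cycle converges to $\zeta$ from the chosen side. ∎

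## References

[Be1] A. M. Benini, *Triviality of fibers for Misiurewicz parameters in the exponential family*, Conform. Geom. Dyn. 15 (2011).

[Be2] A. M. Benini, *Expansivity properties and rigidity for non-recurrent exponential maps*, Nonlinearity 28 (2015).

[BF] A. M. Benini, N. Fagella, *A separation theorem for entire transcendental maps*, Proc. London Math. Soc. 110 (2015).

[BFMOT] A. Blokh, R. Fokkink, J. Mayer, L. Oversteegen, E. Tymchatyn, *Fixed point theorems for plane continua with applications*, Mem. Amer. Math. Soc. 224 (2013).

[BR] A. M. Benini, L. Rempe, *A landing theorem for entire functions with bounded post-singular sets*, Geom. Funct. Anal. 30 (2020).

[GM] L. Goldberg, J. Milnor, *Fixed points of polynomial maps II*, Ann. Sci. École Norm. Sup. 26 (1993).

[GP] N. Gao, W. Peng, *Local connectivity and rigidity of complex polynomials*, arXiv:2612.49748.

[K] J. Kiwi, *Real laminations and the topological dynamics of complex polynomials*, Adv. Math. 184 (2004).

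[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[N] *Near-degenerate regime in transcendental dynamics*, arXiv:2612.32622.

[R] L. Rempe, *A landing theorem for periodic rays of exponential maps*, Proc. Amer. Math. Soc. 134 (2006).

[RRRS] G. Rottenfußer, J. Rückert, L. Rempe, D. Schleicher, *Dynamic rays of bounded-type entire functions*, Ann. of Math. 173 (2011).

[RS] L. Rempe, D. Schleicher, *Bifurcation loci of exponential maps and quadratic polynomials: local connectivity, triviality of fibers, and density of hyperbolicity*, Fields Inst. Commun. 53 (2008).

[RY] P. Roesch, Y. Yin, *Bounded critical Fatou components are Jordan domains for polynomials*, Sci. China Math. 65 (2022).

[S] D. Schleicher, *On fibers and local connectivity of compact sets in $\mathbb C$*, arXiv:math/9902154.
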